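# A Short Proof that Path-Complete Graphs Induce Common Lyapunov Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeli, Philippe, Athanasopoulos and Jungers showed that the pieces of a Path-Complete Lyapunov function combine, as a minimum of maxima, into a common Lyapunov function. The minimum ranges over the unique strongly connected, deterministic and complete subgraph of the observer graph, and most of their proof is spent on that subgraph. We give a short, self-contained proof of the whole statement, including existence and uniqueness of the subgraph. It rests on one observation: a word that leads from the full node set to a smallest node of the observer leads there from every node. The same observation shows that the original formula and a later one, which uses the entire observer, define the same function.

## 1. Introduction

A discrete-time switching system has the form

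$$x(t+1)=f_{\sigma(t)}(x(t)), \tag{1}$$

where $x(t)\in\mathbb R^n$ and the mode $\sigma(t)$ is chosen freely in $[M]=\{1,\dots,M\}$ at each step. Its most direct stability certificate is a single function that no mode can increase.

**Definition 1 (Common Lyapunov Function).** A function $V:\mathbb R^n\to\mathbb R^+$ is a *common Lyapunov function* for (1) if there are $\mathcal K_\infty$-functions $\alpha_1,\alpha_2$ (continuous, strictly increasing, unbounded and zero at zero) with

$$\alpha_1(\|x\|)\le V(x)\le\alpha_2(\|x\|)\qquad\text{for all }x, \tag{2}$$

and if $V(f_\sigma(x))\le V(x)$ for all $x$ and all $\sigma\in[M]$.

Such a function gives $\|x(t)\|\le\alpha_1^{-1}(\alpha_2(\|x(0)\|))$ along every trajectory, which is global uniform stability.

In computations it is often easier to look for several simple functions linked by inequalities. Ahmadi, Jungers, Parrilo and Roozbehani [1] describe these criteria by a finite directed graph $\mathbf G=(S,E)$ with labeled edges $E\subseteq S\times S\times[M]$. Each node $s$ carries a *piece* $V_s$, all pieces obey (2) with the same $\alpha_1,\alpha_2$, and

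$$(p,q,\sigma)\in E\ \Longrightarrow\ V_q(f_\sigma(x))\le V_p(x)\quad\text{for all }x. \tag{3}$$

**Definition 2 (Path-Complete Graph).** The graph $\mathbf G$ is *path-complete* if every finite word over $[M]$ is the label of a path. Together with pieces as above, it then forms a *Path-Complete Lyapunov function*.

Angeli, Philippe, Athanasopoulos and Jungers [2, Theorem 1] proved that every Path-Complete Lyapunov function induces a common one. Their formula is indexed by a distinguished subgraph $O^\star(\mathbf G)$ of the observer graph of $\mathbf G$. They quote the existence of this subgraph from automata theory. They prove its uniqueness by contradiction, following two infinite paths with alternating labels and deriving interlaced chains of strict inclusions [2, Lemma 1]. Two propositions, one on maxima and one on minima, then give the Lyapunov inequality.

The later treatments that we know either avoid the subgraph or take its properties as known. Philippe et al. [7, Theorem III.8] prove a variant in which the minimum runs over the entire observer. Della Rossa and Jungers [5] describe the observer through words, as we do below, and mention the uniqueness without proving it. Ninite, Banse, Berger and Jungers [8, Theorem 1] obtain a more general Lyapunov inequality by a direct choice of one edge, but rely on [2, Lemma 1] for $O^\star(\mathbf G)$ [8, Remark 2]. The shortest earlier proof of the full statement that we know is therefore [2, Lemma 1] followed by the argument of [8].

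In this paper we replace the combinatorial part by a one-line lemma, which gives existence, uniqueness and an explicit description of $O^\star(\mathbf G)$ at once. The ingredients are familiar. Choosing a word with smallest image is a standard device in automata theory (see e.g. [6]). Using a synchronizing word to single out a terminal component is how the Fischer automaton is obtained in symbolic dynamics [3, Section 4]. The inclusion that we use also drives the descent in [2], and our final chain of inequalities is that of [8] without inputs or costs. Our contribution is to apply the inclusion to a smallest node, which makes the descent unnecessary.

Section 2 fixes the notation. Section 3 states the theorem, which is proved in Subsection 3.1 without using any outside result. Subsection 3.2 shows that the formulas of [2] and [7] agree, and Section 4 concludes.

## 2. Preliminaries

As in [2, Section 2], each edge is labeled by a single mode (see Remark 2 for longer labels). Words and paths may be empty. Graphs and subgraphs have at least one node.

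**Definition 3 (Connected, Deterministic, Complete Graph).** A graph is *strongly connected* if it contains a path from any node to any other. It is *deterministic* if each node has at most one outgoing edge with each label in $[M]$, and *complete* if each node has at least one.

For $P\subseteq S$ and a word $w$, let $Pw$ be the set of endpoints of the paths of $\mathbf G$ that start in $P$ and have label $w$. Directly from this definition,

$$(Pu)w=P(uw)\qquad\text{and}\qquad Pw\subseteq Sw. \tag{4}$$

Path-completeness says that $Sw\ne\emptyset$ for every word $w$.

## 3. The induced common Lyapunov function

From now on, $\mathbf G=(S,E)$ is path-complete.

**Definition 4 (Observer Graph).** The *observer* $O(\mathbf G)$ has the node set
$$S_O=\{Sw : w\text{ a word}\}$$
and the edges $(P,P\sigma,\sigma)$ for $P\in S_O$ and $\sigma\in[M]$.

This is the graph that [2], following [4], builds iteratively. That construction starts from $S$ and keeps adding the node $P\sigma$ and the edge $(P,P\sigma,\sigma)$ whenever $P\sigma\neq\emptyset$. By path-completeness, this last condition always holds.

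In $O(\mathbf G)$, the path from $P$ with label $w$ ends at $Pw$. Call a node *minimal* if no other node is a subset of it. Any node with the fewest elements is minimal.

**Lemma 1.** *If $R=Sz$ is a minimal node of $O(\mathbf G)$, then $Pz=R$ for every node $P$.*

*Proof.* By (4), $Pz$ is a node and $Pz\subseteq Sz=R$. Minimality gives equality. ∎

The following statement contains both Lemma 1 and Theorem 1 of [2].

**Theorem 1 (Induced Common Lyapunov Function).** *Let $\mathbf G$ be path-complete, and let $R$ be any minimal node of $O(\mathbf G)$.*

*(a) Exactly one subgraph $O^\star(\mathbf G)$ of $O(\mathbf G)$ is strongly connected, deterministic and complete. Its node set is $S_O^\star=\{Rw : w\text{ a word}\}$.*

*(b) If $\mathbf G$ and $(V_s)_{s\in S}$ form a Path-Complete Lyapunov function for (1), then*

$$V(x)=\min_{P\in S_O^\star}\ \max_{s\in P}V_s(x) \tag{5}$$

*is a common Lyapunov function for (1).*

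**Example 1.** The graph of [2, Example 1] has nodes $a,b,c,d$. Its edges labeled $1$ are $a\to b$, $b\to a$, $b\to c$, $b\to d$ and $c\to d$. Those labeled $2$ are $d\to a$, $d\to c$ and $d\to d$. The observer has the three nodes $S$, $\{a,c,d\}$ and $\{b,d\}$. The smallest, $R=\{b,d\}$, is reached from $S$ by the word $z=21$, and this word indeed sends all three nodes to $R$. The nodes reachable from $R$ are $R$ and $\{a,c,d\}$, so
$$V=\min\{\max(V_b,V_d),\ \max(V_a,V_c,V_d)\}.$$

### 3.1 Existence, uniqueness and the Lyapunov inequality

*Proof of Theorem 1.* (a) Write $R=Sz$. Each node of the observer has exactly one outgoing edge per label. Hence every subgraph is deterministic, and a subgraph is complete exactly when it retains all edges leaving its nodes.

The nodes $Rw$, with all their outgoing edges, thus form a complete subgraph. It is strongly connected because, by Lemma 1, the word $zw$ leads from any node to $Rw$.

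Conversely, let $H$ be a complete, strongly connected subgraph, and let $P$ be one of its nodes. By completeness, $H$ contains $Pz=R$ and every $Rw$, with their outgoing edges. By strong connectivity, every node of $H$ is reachable from $R$, so $H$ contains nothing else.

(b) The value $V(x)$ is always one of the values $V_s(x)$, so $V$ satisfies (2). Fix $x$ and $\sigma$, and let $P\in S_O^\star$ attain the minimum in (5) at $x$. Choose $q\in P\sigma$ maximizing $V_q(f_\sigma(x))$, and then $p\in P$ with $(p,q,\sigma)\in E$. We get

$$V(f_\sigma(x))\ \le\ V_q(f_\sigma(x))\ \le\ V_p(x)\ \le\ V(x), \tag{6}$$

using in turn $P\sigma\in S_O^\star$, the edge inequality (3), and the choice of $P$. ∎

The variants mentioned in [2] follow in the same way.

**Remark 1.** Only the middle step of (6) involves (3). If the edge inequalities are strict for $x\ne0$, then so is (6). If they read $V_q(f_\sigma(x))\le\gamma V_p(x)$ with $\gamma\ge 0$, then $V(f_\sigma(x))\le\gamma V(x)$. No regularity of the maps $f_\sigma$ is needed, and $V$ is continuous whenever the pieces are.

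**Remark 2.** An edge $(p,q,\sigma_1\dots\sigma_k)$ with a longer label can be subdivided as in [2, Remark 2]. The new node after the $i$-th letter receives the piece $V_q\circ f_{\sigma_k}\circ\dots\circ f_{\sigma_{i+1}}$. The subdivided graph satisfies (3), so (6) holds for it. The function $V$ inherits any bounds (2) shared by the old and new pieces.

**Remark 3.** For the dual formula of [2, Remark 3], reverse all edges of $\mathbf G$. The resulting graph $\mathbf G^\top$ is path-complete, as one sees by reversing words. Let $\mathcal F$ be the node set of $O^\star(\mathbf G^\top)$, and put
$$U(x)=\max_{Q\in\mathcal F}\ \min_{s\in Q}V_s(x).$$
Let $Q$ attain the maximum at $f_\sigma(x)$. The set $P$ of nodes of $\mathbf G$ having an edge labeled $\sigma$ into $Q$ belongs to $\mathcal F$. Choose $p\in P$ minimizing $V_p(x)$, and then $q\in Q$ with $(p,q,\sigma)\in E$. This gives
$$U(f_\sigma(x))\le V_q(f_\sigma(x))\le V_p(x)\le U(x).$$

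### 3.2 Only the minimal nodes matter

Let $S_O^{\min}$ be the set of minimal nodes of the observer.

**Corollary 1.** *We have $S_O^{\min}\subseteq S_O^\star\subseteq S_O$, and the minimum in (5) has the same value over each of these three families.*

*Proof.* Theorem 1(a) holds for every minimal node $R$, and the empty word gives $R\in S_O^\star$. Every node $P\in S_O$ contains a minimal node, and shrinking $P$ cannot increase $\max_{s\in P}V_s(x)$. The minima over $S_O$ and $S_O^{\min}$ are therefore equal, and the minimum over $S_O^\star$ lies between them. ∎

The function of [7, Theorem III.8] is the minimum over $S_O$. It thus coincides with (5), and that theorem follows as well.

**Example 2.** The minimal nodes can give a shorter formula than (5). Take $S=\{a,b\}$ with edges $(a,a,1)$, $(a,a,2)$ and $(a,b,1)$. Then $S_O^\star=\{\{a\},\{a,b\}\}$, but only $\{a\}$ is minimal, and $V=V_a$.

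## 4. Conclusion

The theorem of [2] comes down to two facts about the sets $Pw$. First, $Pw\subseteq Sw$, so a smallest node of the observer is reachable from every node, and this determines $O^\star(\mathbf G)$. Second, every element of $P\sigma$ has a predecessor in $P$, and this gives the Lyapunov inequality. The induced function can be read off from the minimal nodes alone, without computing any strongly connected component.
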